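\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{mainthm}{Theorem}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
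\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}
\title{The Ado--Iwasawa theorem in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the symmetric tensor categories fibred over $\Ver_{p^\infty}$ in which every Lie algebra has a faithful representation of finite length. A finitely generated one has this property if and only if it is Frobenius exact or has enough projective objects. We also prove that, in any tensor category of moderate growth in positive characteristic, enveloping algebras are finite over their centre.
\end{abstract}

\maketitle

\section*{Introduction}

We study when a Lie algebra in a symmetric tensor category has a faithful representation in that category. For vector spaces this is always so, by the theorems of Ado in characteristic zero and of Iwasawa \cite{Iw} in characteristic $p>0$. We work over an algebraically closed field $k$ of characteristic $p>0$.

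In this setting, the higher Verlinde categories
$$\Ver_p\subset\Ver_{p^2}\subset\cdots\subset\Ver_{p^\infty}$$
of \cite{BEO,Co1} each give rise to their own Lie theory. Conjecturally, see \cite[Conjecture~1.4]{BEO}, every tensor category of moderate growth admits a tensor functor to $\Ver_{p^\infty}$. This is known for Frobenius exact categories \cite{CEO1} and for finite categories \cite{CF,OA}.

Several classical theorems on Lie algebras have been investigated in tensor categories. The PBW theorem is the subject of \cite{Et}. Engel's theorem and Cartan's criterion are treated in \cite{ACEOPS}, where it is also proved that enveloping algebras in $\Ver_p$ are noetherian. For $\Ver_4^+$, Lie algebras of group schemes are studied in \cite{BP}, and an analogue of the $p$-centre is proposed in \cite{Hu}. To our knowledge, the validity of Ado's theorem has remained open, even for the higher Verlinde categories themselves. Our main result is the following.

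\begin{mainthm}
Let $\cC$ be a finitely generated tensor category that admits a tensor functor to $\Ver_{p^\infty}$. Then every Lie algebra in $\cC$ has a faithful representation in $\cC$ if and only if $\cC$ is Frobenius exact or has enough projective objects.
\end{mainthm}

In particular, Ado's theorem holds in every finite tensor category, in $\Ver_{p^\infty}$, and in every Frobenius exact tensor category of moderate growth. On the other hand, for every $p$ it fails in $\Rep\,\mG_a\boxtimes\Ver_{p^2}$, even though it holds in both factors. These statements are unconditional. We do not prove the classification for hypothetical categories of moderate growth that violate the above conjecture.

Jacobson's proof \cite{Ja} of Iwasawa's theorem uses $p$-th powers of elements to construct a large central subalgebra of the enveloping algebra. A Lie algebra in $\Ver_{p^n}$ generally has too few elements for this construction. In Section~\ref{SecCentre} we use instead the vanishing of large symmetrisers. This shows that $U(\fg)$ is finite over a central Hopf subalgebra in {\em every} tensor category of moderate growth, without reference to a fibre functor. Given a fibre functor to $\Ver_{p^n}$, the commutative algebra of \cite{Co2,Co4,CFNO,CS} then turns $U(\fg)$ into a vector bundle on an ordinary unipotent group. Contrary to the classical case, that group can be disconnected, and this is the source of the failure of Ado's theorem.

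In Section~\ref{SecGroups} we express the two conditions in the theorem in a form that can be applied to this vector bundle. In particular we show that, for the categories in the theorem, the Frobenius functor is either exact or annihilates a non-zero object. The theorem is proved in Section~\ref{SecAdo}. Finally, Section~\ref{SecEx} contains examples, including a three-dimensional nilpotent Lie algebra without a faithful representation.

\section{Preliminaries}

\subsection{Tensor categories}

\subsubsection{}
A {\bf tensor category} is an essentially small $k$-linear abelian rigid symmetric monoidal category in which objects have finite length and $\unit$ has endomorphism algebra $k$. Tensor functors are $k$-linear, exact and symmetric monoidal, and hence faithful. We extend them to ind-completions without change of notation. Tensor subcategories are full, and closed under subquotients, sums, tensor products and duals. A tensor category is {\bf finitely generated} if one object generates it under these operations. It is of {\bf moderate growth} if, for each object $X$, the length of $X^{\otimes n}$ grows at most exponentially. It has enough projective objects as soon as it has one non-zero projective, or equivalently injective, object.

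We call an ind-object {\bf ordinary} if it is a direct sum of copies of $\unit$, and we identify such objects with vector spaces. A module over an algebra $R\in\Ind\cC$ is {\bf finite} if it is generated by a subobject of finite length. Multilinear formulas in `elements' denote morphisms, with the symmetry inserted wherever variables change order. We write $\Delta(u)=u_1\otimes u_2$ for comultiplication, $\Delta^{(n)}$ for its iterate with $n$ outputs, and $\eta,\varepsilon,S$ for the unit, counit and antipode.

\begin{lemma}\label{LemSym}
If $X$ is an object of a tensor category of moderate growth, then $\sum_{\sigma\in S_n}\sigma$ acts as zero on $X^{\otimes n}$ for all large $n$.
\end{lemma}
\begin{proof}
The corresponding statement for the antisymmetriser, that is, the vanishing of all high alternating powers, is proved in \cite[\S 4]{CEO1}, see also \cite{CFNO}. For $p=2$ the two statements coincide. For $p>2$ we apply the cited result to the product of $X$ with the odd line in $\cC\boxtimes\sVec$.
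\end{proof}

\subsection{The Frobenius functor}

\subsubsection{}
We use the additive monoidal functor $\Fr:\cC\to\cC\boxtimes\Ver_p$ of \cite{EO}. If $\sigma$ is the cyclic permutation of $X^{\otimes p}$ and $t=1-\sigma$, then the components of $\Fr(X)$ are
$$(\ker t\cap\im t^{i-1})/(\ker t\cap\im t^{i}),\qquad 0<i<p.$$
The category $\cC$ is {\bf Frobenius exact} if $\Fr$ is exact. By the main theorem of \cite{CEO1}, a tensor category of moderate growth is Frobenius exact if and only if it admits a tensor functor to $\Ver_p$.

We call $X$ {\bf null} if $\Fr(X)=0$, or equivalently if $\ker t=\im t^{p-1}$. Tensor functors preserve and reflect this property.

\begin{lemma}\label{LemNull}
\begin{enumerate}
\item Null objects are closed under extensions, and under tensor products with arbitrary objects.
\item If $\cC$ is not Frobenius exact, then its projective objects are null.
\item If $X$ is null, then $x^p:\unit\to\Sym^pX$ is zero for every $x:\unit\to X$.
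\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is an extension of $X'$ and $X''$, then $X^{\otimes p}$ has a $\sigma$-stable filtration by $X'^{\otimes p}$, $X''^{\otimes p}$ and objects induced from the trivial subgroup of $\langle\sigma\rangle$. The Tate cohomology functor $\ker t/\im t^{p-1}$ is exact in the middle and vanishes on induced objects. This proves the first claim in (1). The second holds because $\Fr$ is monoidal.

If $P$ is projective and $\Sigma$ is a short exact sequence, then $P\otimes\Sigma$ splits, so $\Fr(P)\otimes\Fr(\Sigma)$ is exact. If $\Fr(P)\neq0$, it follows that $\Fr(\Sigma)$ is exact. This proves (2).

In (3), $x^{\otimes p}$ takes values in $\ker t\subset\im t$, which maps to zero in $\Sym^pX$.
\end{proof}

\subsection{Lie algebras}

\subsubsection{}
Consider $\fg\in\cC$ with a skew-symmetric bracket satisfying the Jacobi identity. Its enveloping algebra $U=U(\fg)\in\Ind\cC$ is the quotient of the tensor algebra by the relation $xy-yx=[x,y]$. We call $\fg$ a {\bf Lie algebra} if $\fg\to U$ is a monomorphism. This is clearly necessary for the existence of a faithful representation.

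We write $U^{\le n}$ for the image of $\bigoplus_{j\le n}\fg^{\otimes j}$. Some authors require the stronger {\bf PBW property}, that $\Sym\fg\tto\mathrm{gr}\,U$ be an isomorphism. Our main theorem holds with either convention, since our counterexamples have the PBW property.

The algebra $U$ is a cocommutative Hopf algebra in which $\fg$ is primitive. It is connected, meaning that $\id-\eta\varepsilon$ is locally nilpotent for convolution. The antipode is thus given by a geometric series, so all sub-bialgebras and quotient bialgebras of $U$ are Hopf algebras.

\subsubsection{}\label{DefAdo}
A representation $V\in\cC$ is {\bf faithful} if $\fg\to\gl(V)=V\otimes V^\ast$ is a monomorphism. Such a representation exists if and only if $U$ has an ideal $I$ of finite colength with $I\cap\fg=0$. Indeed, we can take for $I$ the annihilator of $V$, and conversely $V=U/I$. In particular, existence depends only on the tensor subcategory generated by $\fg$. We say that {\bf Ado's theorem holds in $\cC$} if every Lie algebra in $\cC$ has a faithful representation.

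\begin{lemma}\label{LemToral}
Let $M\in\cC$ be null and let $e:\unit\to\gl(M)$ correspond to $\id_M$. Then $e^p=e$ in $U(\gl(M))$.
\end{lemma}
\begin{proof}
The element $e^p$ is primitive, and lies in $U^{\le p-1}$ by Lemma~\ref{LemNull}(3). Let $a>0$ be a primitive root modulo $p$, and let $\Psi:U\to U$ be $\Delta^{(a)}$ followed by multiplication. Then $\Psi$ acts as $a$ on primitive elements and as $a^j$ on $U^{\le j}/U^{\le j-1}$. Since $a^j\neq a$ in $k$ for $1<j<p$, we find $e^p\in U^{\le1}$. As $\varepsilon(e^p)=0$, it lies in $\gl(M)$. It acts as the identity on $M$, so it equals $e$.
\end{proof}

\subsection{Higher Verlinde categories}
Let $\cD$ be a tensor subcategory of $\Ver_{p^n}$ with $n<\infty$. It is a finite tensor category. We record the results on $\cD$ that we need.

\subsubsection{}\label{Subcat}
The categories $\Ver_{p^2}$ and $\Ver_4^+$ are not Frobenius exact. The Steinberg module $T_{p-1}$ of $SL_2$ yields a simple projective object in $\Ver_{p^2}$. By the classification of tensor subcategories in \cite[\S 4]{BEO}, if $\cD$ is not contained in $\Ver_p$, then it either contains this object or equals $\Ver_4^+$.

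The category $\Ver_4^+$, for $p=2$, consists of finite dimensional modules over the Hopf algebra $k[d]/d^2$ with $d$ primitive, with symmetry
$$v\otimes w\;\mapsto\; w\otimes v+dw\otimes dv.$$
Its fundamental group is the ordinary group scheme $\alpha_2$, acting on each object through $d$.

\subsubsection{}\label{ComAlg}
The category $\cD$ is geometrically reductive and maximally nilpotent, by \cite{CEO2} for $p=2$ and by \cite[Theorem~A]{Co4} and \cite{CFNO} in general. By \cite{Co2}, see also \cite[\S 1.3]{Co3}, a finitely generated commutative algebra $R\in\Ind\cD$ therefore has the following properties.
\begin{enumerate}
\item Submodules of finite $R$-modules are finite.
\item The nilradical of $R$ is nilpotent, and the quotient by it is ordinary.
\end{enumerate}
An affine group scheme $G$ of finite type in $\cD$ thus has closed subgroups $G_{\red}\subset G_0\subset G$, see \cite[\S 5.3]{Co3}. Here $\cO(G_0)$ is the largest ordinary quotient algebra of $\cO(G)$, and $G_{\red}$ is a smooth algebraic group over $k$. We write $G^\circ_{\red}$ for the identity component of $G_{\red}$.

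\subsubsection{}\label{Twist}
For a commutative algebra $R$ in the ind-completion of any tensor category, let $R^{[1]}$ be the image of the multiplication $(R^{\otimes p})^{S_p}\to R$, and set $R^{[s+1]}=(R^{[s]})^{[1]}$. These subalgebras are compatible with tensor functors. If $R$ is ordinary, $R^{[s]}$ consists of the $p^s$-th powers.

Let $R$ be a finitely generated commutative Hopf algebra in $\Ind\cD$. By \cite[Lemma~4.4 and Proposition~4.19]{CS}, see also \cite[\S 4.2]{Co4}, each $R^{[s]}$ is a finitely generated Hopf subalgebra over which $R$ is finite, and $R^{[s]}$ is ordinary for large $s$. By increasing $s$ further, we can assume that it is also reduced.

\section{The centre of an enveloping algebra}\label{SecCentre}

Let $\cC$ be any tensor category of moderate growth, $\fg$ a Lie algebra in $\cC$, and $U=U(\fg)$.

\subsection{Hopf images}
The following proposition states that the Hopf image, in the sense of \cite{BB}, of a representation of $\fg$ has finite length.

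\begin{prop}\label{PropImage}
Let $\rho:U\to B$ be an algebra morphism with $B\in\cC$. Set
$$\rho_n=\rho^{\otimes n}\circ\Delta^{(n)}:U\to B^{\otimes n},\qquad I=\bigcap_{n\ge0}\ker\rho_n,$$
where $\rho_0=\varepsilon$. Then $U/I$ is a quotient Hopf algebra of finite length.
\end{prop}
\begin{proof}
Set $\bar\rho=\rho-\eta\varepsilon$ and $\bar\rho_n=\bar\rho^{\otimes n}\circ\Delta^{(n)}$. Expanding $(\bar\rho+\eta\varepsilon)^{\otimes n}$ writes $\rho_n$ as a sum of morphisms that factor through the $\bar\rho_j$ with $j\le n$. The same holds with the roles of $\rho$ and $\bar\rho$ exchanged. Hence
\begin{equation}\label{eqKer}
\bigcap_{j\le n}\ker\rho_j\;=\;\bigcap_{j\le n}\ker\bar\rho_j.
\end{equation}

For a surjection $f:\{1,\dots,m\}\to\{1,\dots,n\}$, define $\mu_f:\fg^{\otimes m}\to B^{\otimes n}$ by
$$\mu_f(x_1\otimes\cdots\otimes x_m)\;=\;\bigotimes_{i=1}^n\ \prod_{j\in f^{-1}(i)}\rho(x_j),$$
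with each product taken in increasing order of $j$. Now $\fg$ is primitive, and $\bar\rho$ kills the empty product while agreeing with $\rho$ on non-empty products. So the composite of $\fg^{\otimes m}\to U$ with $\bar\rho_n$ is $\sum_f\mu_f$.

The group $S_n$ acts freely on the set of surjections, and $\mu_{\sigma f}=\sigma\circ\mu_f$. Thus $\sum_f\mu_f$ factors through the action of $\sum_{\sigma\in S_n}\sigma$ on $B^{\otimes n}$. By Lemma~\ref{LemSym}, there is $n_0$ such that this action is zero for all $n>n_0$. Since $n_0$ does not depend on $m$, we have $\bar\rho_n=0$ for $n>n_0$.

By \eqref{eqKer}, $U/I$ therefore embeds into $\bigoplus_{j\le n_0}B^{\otimes j}$, so it has finite length. Moreover $(\rho_i\otimes\rho_j)\circ\Delta=\rho_{i+j}$ vanishes on $I$. Hence $\Delta(I)$ maps to zero in $U/I\otimes U/I$, and $U/I$ is a quotient bialgebra.
\end{proof}

\subsection{Finiteness over the centre}

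\begin{theorem}\label{ThmCentre}
There is a central Hopf subalgebra $Z\subset U$ such that $U$ is a finite $Z$-module. Moreover, $U$ is already finite over a finitely generated subalgebra of $Z$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{PropImage} to the adjoint representation, and write $q:U\tto H=U/I$. Let $Z\subset U$ be the equaliser of the algebra morphisms
$$U\rightrightarrows U\otimes H,\qquad u\mapsto u_1\otimes q(u_2)\quad\mbox{and}\quad u\mapsto u\otimes1.$$
Coassociativity gives $\Delta(Z)\subset U\otimes Z$, and cocommutativity then gives $\Delta(Z)\subset Z\otimes Z$. So $Z$ is a Hopf subalgebra.

The ideal $I$ annihilates every $\fg^{\otimes n}$. Hence the adjoint action $\ad(u)(v)=u_1vS(u_2)$ of $U$ on itself factors through $H$. On $Z$ we have $q(z_1)\otimes z_2=1\otimes z$, so on $Z\otimes U$ we find
$$zv\;=\;\ad(z_1)(v)\,z_2\;=\;vz.$$
Thus $Z$ is central.

For finiteness we adapt the argument of Kreimer and Takeuchi \cite{KT}. The theory of integrals \cite{BKLT} applies to $H$, since it is a rigid object. It yields an invertible $K\in\cC$ and morphisms $\Lambda:K\to H$ and $\lambda:H\to K$ with
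$$\Lambda(c)h=\varepsilon(h)\Lambda(c),\qquad h_1\otimes\lambda(h_2)=1\otimes\lambda(h),\qquad\lambda\circ\Lambda=\id_K.$$
Note that left and right cointegrals coincide, because $H$ is cocommutative. By the second equation, $E(u)=u_1\otimes\lambda q(u_2)$ defines a morphism $E:U\to Z\otimes K$.

Choose $W\subset U$ of finite length with $q(W)=\Lambda(K)$. On $W\otimes U$ we have
$$S(w_1)E(w_2u)\;=\;u_1\otimes\lambda\bigl(q(w)q(u_2)\bigr)\;=\;u\otimes\lambda q(w).$$
The right-hand side is an epimorphism $W\otimes U\tto U\otimes K$. Choose $n\ge1$ with $W\subset Y:=U^{\le n}$. Since $\Delta(Y)\subset Y\otimes Y$ and $S(Y)=Y$, the left-hand side takes values in $YZ\otimes K$. Therefore $U=YZ$.

Finally, as $YY$ has finite length, it lies in $YZ'$ for some finitely generated subalgebra $Z'\subset Z$. Then $YZ'$ is a subalgebra containing $\fg$, so it equals $U$.
\end{proof}

\subsection{The $p$-centre}\label{SecpCentre}
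Assume now that we have a tensor functor $F:\cC\to\cD\subset\Ver_{p^n}$. Let $P_1,\dots,P_l$ be the projective covers of the simple objects $S_1,\dots,S_l$ of $\cD$, and set $P=\bigoplus_iP_i$. The functor $\Hom(P,-)$ on $\Ind\cD$ is exact and faithful, and commutes with colimits.

\begin{prop}\label{PropBundle}
Let $Z$ be as in Theorem~\ref{ThmCentre}. For all large $s$, the central Hopf subalgebra $A=Z^{[s]}$ of $U$ has the following properties.
\begin{enumerate}
\item We have $F(A)=\cO(N)$, for a smooth commutative unipotent algebraic group $N$ over $k$, which need not be connected.
\item The $\cO(N)$-module $\Hom(P,F(U))$ is finitely generated and projective.
\end{enumerate}
\end{prop}
\begin{proof}
We work in $\Ind\cD$ and omit $F$ from notation. By Theorem~\ref{ThmCentre} and \ref{ComAlg}(1), $Z$ is finite over a finitely generated subalgebra, so it is finitely generated. By \ref{Twist}, for large $s$ we have $A=\cO(N)$ with $N$ a smooth algebraic group, and $U$ is finite over $A$. Since $A$ is cocommutative and connected as a coalgebra, $N$ is commutative and unipotent. This proves (1), and also shows that the $A$-modules $M_i=\Hom(P_i,U)$ are finitely generated.

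For $x\in N(k)$, with maximal ideal $\fm_x$, set $U_x=U/\fm_xU\in\cD$. The $A$-module $\bigoplus_iM_i$ contains $\Hom(P,A)\simeq A$, so it has full support. Hence $U_x\neq0$, by Nakayama's lemma.

Consider the automorphism $u\otimes v\mapsto uv_1\otimes v_2$ of the object $U\otimes U$. Since $A$ is a central Hopf subalgebra, it is semilinear for the algebra automorphism of $A\otimes A$ given by the same formula. On fibres it induces isomorphisms
$$U_x\otimes U_{x+y}\;\simeq\;U_x\otimes U_y.$$
Taking $y=0$ shows that the Frobenius--Perron dimension
$$\FPdim U_x\;=\;\sum_i\dim_k(M_i/\fm_xM_i)\,\FPdim S_i$$
does not depend on $x$.

On a given component of $N$, each $\dim_k(M_i/\fm_xM_i)$ is at least the generic rank of $M_i$, with equality on a dense open subset. Since all $\FPdim S_i$ are positive, equality must hold everywhere. As $N$ is reduced, each $M_i$ is projective.
\end{proof}

\section{Projective objects and null objects}\label{SecGroups}

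In this section $\cC$ is a finitely generated tensor category with a tensor functor $F$ to $\Ver_{p^\infty}$. We let $\cD$ be the category of subquotients of the objects $F(X)$. It is a tensor subcategory of some $\Ver_{p^n}$.

\subsection{Reconstruction}

\subsubsection{}\label{Recon}
Let $\pi$ be the fundamental group of $\cD$. It is a finite group scheme in $\cD$ that acts canonically on every object. Let $G$ be the group scheme in $\cD$ of tensor automorphisms of $F$, so that $\cO(G)$ is the coend of $F(X)^\ast\otimes F(X)$. It is of finite type because $\cC$ is finitely generated.

By \cite[\S 8]{De}, there is a homomorphism $\phi:\pi\to G$ for which conjugation yields the canonical action of $\pi$ on $\cO(G)$. Moreover, $F$ identifies $\cC$ with the category $\Rep(G,\phi)$ of those $G$-representations in $\cD$ on which $\phi$ induces the canonical action.

The matrix coefficients of a subquotient of an object are contained in those of the object. Since every object of $\cD$ is a subquotient of some $F(X)$, it follows that $\phi$ is a closed immersion.

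\subsubsection{}
The next construction is taken from \cite[\S 4.2]{Co4}. Fix $r$ for which $\cO(G^{[r]}):=\cO(G)^{[r]}$ is ordinary, see \ref{Twist}. The canonical action on ordinary objects is trivial, so the image of $\pi$ in $G^{[r]}$ is a finite central subgroup. We denote by $Q$ the quotient of $G^{[r]}$ by this subgroup. It is an affine group scheme of finite type over $k$.

\begin{lemma}\label{LemQ}
\begin{enumerate}
\item $\Rep\,Q$ is a tensor subcategory of $\cC$, on which $F$ is the forgetful functor to $\Vecc$.
\item The homomorphism $G_{\red}\to Q$ has finite kernel.
\item If $A\in\Ind\cC$ is a commutative algebra with $F(A)$ ordinary, then $A^{[r]}\in\Ind\Rep\,Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\cO(Q)$ is a Hopf subalgebra of $\cO(G)$ and $\pi\to Q$ is trivial. Part (2) holds because $\cO(G)$ is finite over $\cO(Q)$.

For (3), the coaction sends $a\in F(A)$ to a finite sum $\sum_ia_i\otimes f_i$, with $a_i\in F(A)$ and $f_i\in\Hom(\unit,\cO(G))$. It thus sends $a^{p^r}$ to $\sum_ia_i^{p^r}\otimes f_i^{p^r}$. So $G$ acts on $F(A^{[r]})$ through $G^{[r]}$. The action of $\pi$ is the canonical one, which is trivial.
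\end{proof}

\subsection{Induction}
For a closed subgroup $G'\subset G$, restriction of representations has the right adjoint $\Ind_{G'}^GM=(\cO(G)\otimes M)^{G'}$.

\begin{lemma}\label{LemInd}
Assume that $G_{\red}\subset G'$, and let $M\in\cD$ be a $G'$-representation.
\begin{enumerate}
\item The object $\Ind^G_{G'}M$ has a finite filtration with subquotients $L_i\otimes M$, where $L_i\in\cD$ and $L_0=\unit$. In particular, it has finite length.
\item If $\phi$ takes values in $G'$ and $M\in\Rep(G',\phi)$, then $\Ind^G_{G'}M\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $J\subset\cO(G)$ of $G'$ is finitely generated and nilpotent, by \ref{ComAlg}. Each $J^i/J^{i+1}$ is a finite $\cO(G')$-module with a compatible action of $G'$ by right translation. By the fundamental theorem of Hopf modules it is isomorphic to $L_i\otimes\cO(G')$, where $L_i\in\cD$ is its fibre at the identity. Clearly $L_0=\unit$.

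Hence $J^i/J^{i+1}\otimes M$ is the cofree $\cO(G')$-comodule on $L_i\otimes M$. Its Hochschild complex has cohomology $L_i\otimes M$, concentrated in degree zero. The Hochschild complex is exact in the coefficients, so the long exact sequences give (1).

For (2), view $\Ind^G_{G'}M$ as the functions $f:G\to M$ with $f(gh)=h^{-1}f(g)$ for $h$ in $G'$. For a point $t$ of $\phi(\pi)$ we have
$$(tf)(g)\;=\;f(t^{-1}g)\;=\;t\,f(t^{-1}gt).$$
The right-hand side describes the tensor product of the canonical actions on $\cO(G)$ and $M$, which is the canonical action on $\cO(G)\otimes M$.
\end{proof}

\subsection{Two applications}
For tannakian categories, the following result goes back to Sullivan \cite{Su}. Recall that a smooth connected affine algebraic group is a torus if and only if it has no subgroup isomorphic to $\mG_a$.

\begin{prop}\label{PropProj}
The category $\cC$ has enough projective objects if and only if $Q^\circ_{\red}$ is a torus.
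\end{prop}
\begin{proof}
Assume that $\unit$ embeds into an injective object of $\cC$. The largest subobject $E$ of the latter that lies in $\Rep\,Q$ is a non-zero finite dimensional injective $Q$-module. It remains injective over every finite subgroup scheme of $Q$, see \cite[\S I.4 and \S I.5]{Jantzen}. If $\mG_a\subset Q$, then $E$ is thus free over the group algebra of each $\alpha_{p^j}$. Then $p^j$ divides $\dim_kE$ for all $j$, which is absurd. So $Q^\circ_{\red}$ is a torus.

Conversely, assume that $Q^\circ_{\red}$ is a torus. By Lemma~\ref{LemQ}(2), so is $G^\circ_{\red}$. Hence the finite dimensional $G_{\red}$-module $\cO(G_{\red}/G^\circ_{\red})$ is a direct summand of $\cO(G_{\red})$. If $E\in\cD$ now denotes the injective hull of $\unit$, it follows that
$$M=\cO(G_{\red}/G^\circ_{\red})\otimes E$$
is an injective $G_{\red}$-representation in $\cD$ that contains $\unit$. By adjunction, $\Ind^G_{G_{\red}}M$ is an injective $G$-representation that contains $\unit$. It has finite length by Lemma~\ref{LemInd}(1). Its largest subrepresentation in $\Rep(G,\phi)$ is a non-zero injective object of $\cC$.
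\end{proof}

\begin{prop}\label{PropNull}
If $\cC$ is not Frobenius exact, then it contains a non-zero null object.
\end{prop}
\begin{proof}
It suffices to find a closed subgroup $G'\subset G$ containing $G_{\red}$ and $\phi(\pi)$, together with a non-zero $M\in\Rep(G',\phi)$ that is null as an object of $\cD$. Indeed, $\Ind^G_{G'}M$ is then a non-zero null object of $\cC$, by Lemmata~\ref{LemInd} and~\ref{LemNull}(1). As $\cD$ is not contained in $\Ver_p$, there are two cases, by \ref{Subcat} and Lemma~\ref{LemNull}(2).

In the first case, $\cD$ contains a simple null object $L$. Restriction to $G_{\red}$ gives a tensor functor
$$\cC\;\to\;\Rep\,G_{\red}\boxtimes\cD.$$
Let $\cC'$ be the tensor subcategory of subquotients of objects in its image. Reconstruction for the forgetful functor $\cC'\to\cD$ gives $\cC'=\Rep(G',\phi)$, with a homomorphism $G'\to G$ through which $G_{\red}$ and $\pi$ factor. This homomorphism is a closed immersion, by the observation on matrix coefficients in \ref{Recon}.

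The simple objects of $\Rep\,G_{\red}\boxtimes\cD$ are external products of simple objects. Since $L$ is a composition factor of some $F(X)$, the category $\cC'$ contains an object $M=W\boxtimes L$ with $W\neq0$. In $\cD$ this is a direct sum of copies of $L$, so it is null.

In the second case, $\cD=\Ver_4^+$ and we take $G'=G_0$. The group $\pi=\alpha_2$ is ordinary, so it is a subgroup of $G_0$. It is central in $G_0$, since the canonical action on $\cO(G_0)$ is trivial. Consequently every ordinary $G_0$-module becomes an object of $\Rep(G_0,\phi)$, by letting $d$ act as prescribed by restriction to $\alpha_2$.

Choose an embedding of $G_0$ into some $GL_m$, and let $M$ be the first Steinberg module of $GL_m$. It is injective over the first Frobenius kernel of $GL_m$, see \cite[\S II.10]{Jantzen}, and hence over $\alpha_2$. So $M$ is projective as an object of $\Ver_4^+$, and it is null by Lemma~\ref{LemNull}(2).
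\end{proof}

\section{Faithful representations}\label{SecAdo}

We keep the assumptions and notation of Section~\ref{SecGroups}.

\subsection{Existence}

\subsubsection{}\label{Setup}
Let $\fg$ be a Lie algebra in $\cC$, and take $A\subset U$ and $N$ as in Proposition~\ref{PropBundle}. By Lemma~\ref{LemQ}(3), after increasing $s$ we can assume that $A\in\Ind\Rep\,Q$. So $Q$ acts on $N$ by group automorphisms. Let $\Gamma$ be the group of components of $N$, with corresponding idempotents $e_\gamma\in\cO(N)$.

Let $J\subset A$ be a $Q$-stable ideal of finite codimension. The ideals $J^mU$ have finite colength in $U$. The descending chain $\fg\cap J^mU$ stabilises, and we denote its limit by $\fg_J$. By \ref{DefAdo}, $\fg$ has a faithful representation as soon as $\fg_J=0$ for some $J$.

\begin{lemma}\label{LemKrull}
If the zero set of $J$ meets the component $\gamma$, then $e_\gamma F(\fg_J)=0$ in $F(U)$.
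\end{lemma}
\begin{proof}
The ring $e_\gamma\cO(N)$ is a noetherian domain in which $e_\gamma F(J)$ is a proper ideal. By Proposition~\ref{PropBundle}(2) and Krull's intersection theorem,
$$\bigcap_m\,e_\gamma F(J)^m\Hom(P,F(U))\;=\;0.$$
This intersection contains $\Hom(P,e_\gamma F(\fg_J))$, and $\Hom(P,-)$ is faithful.
\end{proof}

\begin{prop}\label{PropFE}
If $\cC$ is Frobenius exact, then Ado's theorem holds in $\cC$.
\end{prop}
\begin{proof}
By \cite{CEO1}, we can choose $F$ so that $\cD\subset\Ver_p$. Let $J$ be the augmentation ideal of $A$, and write $\iota:F(\fg_J)\to F(U)$ for the inclusion. By Lemma~\ref{LemKrull}, we have $e_0\iota=0$. Now $\Delta(e_0)=\sum_\gamma e_\gamma\otimes e_{-\gamma}$ and $\iota$ is primitive. So for each $\gamma\in\Gamma$,
$$0\;=\;(e_\gamma\otimes e_{-\gamma})\Delta(e_0\iota)\;=\;e_\gamma\iota\otimes e_{-\gamma}+e_\gamma\otimes e_{-\gamma}\iota.$$
Reducing the first tensor factor modulo $ke_\gamma$ shows that $e_\gamma\iota$ takes values in $ke_\gamma$. Hence $F(\fg_J)$ is contained in the ordinary finite dimensional algebra $\bigoplus_\gamma ke_\gamma$.

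If $\fg_J\neq0$, we thus obtain a non-zero $x:\unit\to F(\fg)$ that is algebraic in $F(U)$. However, $\cD$ is semisimple, so the Lie algebra $F(\fg)$ has the PBW property, by \cite[Proposition~7.7]{Et} or \cite[Proposition~2.3]{ACEOPS}. Moreover $x$ is a split monomorphism, so all its powers in $\Sym F(\fg)$ are non-zero. Its powers in $F(U)$ are therefore linearly independent, a contradiction.
\end{proof}

\begin{prop}\label{PropEP}
If $\cC$ has enough projective objects, then Ado's theorem holds in $\cC$.
\end{prop}
\begin{proof}
By Proposition~\ref{PropProj}, $T=Q^\circ_{\red}$ is a torus. It acts trivially on $\Gamma$. We claim that it has a fixed point on each component $N_\gamma$ of $N$.

Every finite subgroup $\mu\subset T(k)$ has order prime to $p$, whereas $N(k)$ is an abelian $p$-group. By averaging, $N(k)^\mu\to\Gamma$ is surjective. The sets $N_\gamma(k)^\mu$ thus form a downward directed family of non-empty closed subsets of a noetherian space, so they have a common point $x_\gamma$. As torsion points are dense in $T$, this point is fixed by $T$.

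By adjunction, evaluation at $x_\gamma$ lifts to a $Q$-equivariant algebra morphism
$$A\;\to\;\Ind^Q_Tk=\cO(Q/T),$$
whose target is finite dimensional. Let $J$ be the intersection of the kernels, for all $\gamma\in\Gamma$. It is a $Q$-stable ideal of finite codimension that vanishes at every $x_\gamma$. Lemma~\ref{LemKrull} now gives $\fg_J=0$.
\end{proof}

\subsection{Non-existence}

\begin{prop}\label{PropFail}
Assume that $\cC$ is not Frobenius exact and does not have enough projective objects. Then $\cC$ contains a Lie algebra with the PBW property that has no faithful representation.
\end{prop}
\begin{proof}
By Proposition~\ref{PropProj}, $T=Q^\circ_{\red}$ is not a torus. The first paragraph of the proof of that proposition shows that the trivial $T$-module is not injective. So there is a non-split epimorphism $W\tto k$ in $\Rep\,T$.

Since $Q/T$ is finite, $\Ind^Q_T$ is exact and preserves finite dimensionality. Let $Y^\ast\tto k$ be the pullback of $\Ind^Q_TW\tto\Ind^Q_Tk$ along $k\hookrightarrow\Ind^Q_Tk$. The counit gives a $T$-equivariant map $Y^\ast\to W$ over $k$, so $Y^\ast\tto k$ does not split over $T$. Dually, we obtain a monomorphism
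$$y:\unit\hookrightarrow Y\qquad\mbox{in}\quad\Rep\,Q\subset\cC$$
that has no $T$-equivariant retraction.

By Proposition~\ref{PropNull}, there is a non-zero null object $M\in\cC$. We view $Y$ as an abelian Lie algebra and set
$$\fg\;=\;(\gl(M)\oplus Y)/\unit,$$
where $\unit$ is embedded as a central ideal via $(e,-y)$. Since $F(y)$ splits, $F(\fg)$ is the direct sum of $\gl(F(M))$ and an abelian Lie algebra. The former has the PBW property, as does every associative algebra, by \cite[Corollary~7.3]{Et}. Hence so do $F(\fg)$ and $\fg$. The element $e=y$ of $\fg$ is central and non-zero, and $e^p=e$ in $U(\fg)$ by Lemma~\ref{LemToral}.

We show that $e$ acts as zero on every representation $V\in\cC$. Otherwise, passing to an eigenspace of $e$, we can assume that $V\neq0$ and that $e$ acts as a non-zero scalar $c$. The image $B$ of $\Sym Y\to V\otimes V^\ast$ has finite length and is a quotient of $\Sym Y$. So it is a non-zero finite dimensional commutative algebra in $\Rep\,Q$, in which $y=c$.

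The set of algebra morphisms $\chi:B\to k$ is finite and non-empty, and the smooth connected group $T$ fixes each of them. Then $c^{-1}\chi$ restricts to a $T$-equivariant retraction of $y$, a contradiction.
\end{proof}

\subsection{Conclusion}
Propositions~\ref{PropFE}, \ref{PropEP} and~\ref{PropFail} prove the theorem in the introduction. We now remove the assumption of finite generation.

\begin{theorem}\label{ThmMain}
Let $\cC$ be any tensor category that admits a tensor functor to $\Ver_{p^\infty}$. The following are equivalent.
\begin{enumerate}
\item Every Lie algebra in $\cC$ has a faithful representation.
\item Every Lie algebra in $\cC$ with the PBW property has a faithful representation.
\item Every Lie algebra in $\cC$ embeds into the Lie algebra of primitive elements of a cocommutative Hopf algebra of finite length.
\item The category $\cC$ is Frobenius exact, or each of its finitely generated tensor subcategories has enough projective objects.
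\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). It implies (3) by Proposition~\ref{PropImage}, and (3) implies (1) by considering the regular representation. By \ref{DefAdo} and Propositions~\ref{PropFE} and~\ref{PropEP}, (4) implies (1).

Both Frobenius exactness and the existence of enough projective objects pass to tensor subcategories. So if (4) fails, there is one finitely generated tensor subcategory that has neither property. Then (2) fails, by Proposition~\ref{PropFail} and \ref{DefAdo}.
\end{proof}

\begin{corollary}
Ado's theorem holds in $\Ver_{p^n}$ for all $n\le\infty$, in every finite tensor category, and in every Frobenius exact tensor category of moderate growth.
\end{corollary}
\begin{proof}
Finite tensor categories admit a tensor functor to $\Ver_{p^\infty}$ by \cite{CF,OA}, and Frobenius exact ones of moderate growth do so by \cite{CEO1}. All the listed categories satisfy Theorem~\ref{ThmMain}(4).
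\end{proof}

\section{Examples}\label{SecEx}

\subsection{Products}
Let $H$ be an affine group scheme of finite type over $k$, and take $2\le n<\infty$. The category $\Rep\,H\boxtimes\Ver_{p^n}$ is not Frobenius exact, and it has enough projective objects precisely when $\Rep\,H$ does. So Ado's theorem holds in it if and only if $H^\circ_{\red}$ is a torus. In particular, it fails for $H=\mG_a$ and for $H=SL_2$.

\subsection{A three-dimensional Lie algebra}

\subsubsection{}
Take $p=2$ and $\cC=\Rep\,\mG_a\boxtimes\Ver_4^+$. Its objects are the $\mG_a$-modules with an equivariant endomorphism $d$ of square zero. Let $\fg$ have basis $a,e,x$, with
$$da=e,\qquad de=dx=0.$$
We let $t\in\mG_a$ fix $a$ and $e$, and send $x$ to $x+te$. The only non-zero bracket of basis vectors is
$$[a,a]=e.$$

To see that this is a Lie algebra, we can forget the $\mG_a$-action. Then $\fg$ is the direct sum of $kx$ and $ka\oplus ke$. The second summand embeds into $\gl(k[d]/d^2)$: if $d$ acts as the matrix unit $E_{21}$, we send $a$ to $E_{12}$ and $e$ to the identity. We refer to \cite{Hu} for the classification of small Lie algebras in $\Ver_4^+$.

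\subsubsection{}
The defining relation of $U(\fg)$ reads
$$uv+vu+(dv)(du)=[u,v].$$
For $u=v=a$ it gives $e^2=e$. Let $V\in\cC$ be a representation. On the direct summand $eV$, the operator $x$ is conjugate to $x+t$ for every $t\in k$. Its set of eigenvalues is finite and invariant under all translations, so $eV=0$. Thus $e$ acts as zero on every representation of $\fg$ in $\cC$.

\end{document}
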